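\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\nb}{\nabla}
\newcommand{\rd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\bY}{\overline Y}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\smallskip\noindent}

\begin{document}
\title{On self-similar implosion for the Euler--Riesz system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a fluid without pressure, driven only by its own repulsion, can implode. For the three-dimensional pressureless Euler--Riesz system with kernel $|x|^{-\alpha}$, and every $\alpha<3$ sufficiently close to $3$, we construct a smooth self-similar solution. We also construct smooth solutions with finite mass, finite energy and positive density which converge to it. Their density and velocity become unbounded in finite time, and the nonlocal force acts at leading order in the singularity. In the presence of pressure we obtain implosion for attractive and repulsive forces alike. For the adiabatic exponent $\gamma=2$ this covers the whole range $1\le\alpha<3$.
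\end{abstract}

\section{Introduction}

\subsection{Origin of the system and earlier work}

We study singularities of the \textit{Euler--Riesz} system
\begin{equation}\label{ER}
\left\{\begin{aligned}
&\rd_t\rho+\nb\cdot(\rho u)=0,\\
&\rd_t(\rho u)+\nb\cdot(\rho u\otimes u)+c_p\nb(\rho^\gamma)=c_K\rho\nb\Lambda^{\alpha-3}\rho
\end{aligned}\right.
\end{equation}
in $\R^3$. Here $\rho>0$ is the density, $u$ is the velocity, $\Lambda=(-\Delta)^{1/2}$, $c_p\ge0$ and $1\le\alpha<3$. Up to a positive constant, $\Lambda^{\alpha-3}$ is convolution with $|x|^{-\alpha}$. The force is repulsive if $c_K<0$ and attractive if $c_K>0$. The value $\alpha=1$ gives the Euler--Poisson system. In the pressureless repulsive case $c_p=0>c_K$, Duerinckx and Serfaty \cite[Appendix]{Ser} derived \eqref{ER} from Newton's equations for many particles. Their derivation is valid as long as the fluid stays regular.

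Choi and Jeong \cite{CJ} developed the local theory of \eqref{ER} for positive densities. For $c_p>0$ they also gave criteria for breakdown, based on the moment of inertia. These criteria argue by contradiction and do not describe the singularity. They do not apply without pressure, and \cite{CJ} closes by pointing to singularity formation for pressureless repulsive flows as an open direction. Later work gave global smooth solutions for expanding data \cite{DD,CJL1} and for small irrotational data \cite{CJL2}, and global radial weak solutions with pressure \cite{CCCY}.

Several mechanisms of blow-up are known for related equations. For the Coulomb force, gradient blow-up can be followed along characteristics \cite{ELT}. Oh and Pasqualotto \cite{OP} proved gradient blow-up for nonlocal perturbations of the Burgers equation, in a regime where the perturbation becomes negligible. Smooth \textit{implosions}, in which $\rho$ and $u$ themselves become unbounded, were discovered for the Euler equations by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. Further profiles and stability results are in \cite{BCG,CGSS,SWWZ}. These profiles also describe viscous and capillary flows \cite{MRRS,BCG,HG}, in regimes where the Euler terms dominate. In gravitational collapse \cite{GHJ} the force does act at leading order, but it is attractive, and Newton's theorem reduces the profile equation to an ODE.

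In the pressureless Euler--Riesz system with $\alpha>1$, the profile equation is not an ODE. Moreover, the force cannot be negligible if the velocity is to blow up, since it is the only source of acceleration.

Throughout, $\br y=(1+|y|^2)^{1/2}$ and $R=|y|$. A radial vector field $U(R)y/R$ is identified with the function $U(R)$, and a prime denotes $\rd_R$. Constants $C$ may change from line to line.

\subsection{Main results}

Our main result concerns the pressureless repulsive system. More precise statements are Theorems \ref{thm:profile} and \ref{thm:stab}.

\begin{maintheorem}[Implosion without pressure]\label{main1}
There is $\alpha_0<3$ such that the following holds for $c_p=0$, $c_K<0$ and every $\alpha\in(\alpha_0,3)$.
\begin{enumerate}
\item (self-similar solution) There are $r\in(1,\frac{53}{45})$, a smooth radial function $P>0$ and a smooth bounded radial vector field $V\not\equiv0$ such that
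\[
\rho=L^{-\theta}P(x/L),\qquad u=L^{1-r}V(x/L),\qquad L=\big(r(T-t)\big)^{1/r},\qquad \theta=2(r-1)+3-\alpha,
\]
solves \eqref{ER} for $t<T$. Moreover $|y|^\theta P(y)$ has a positive limit at infinity.
\item (finite energy solutions) There are $T>0$, a Schwartz function $\rho_0>0$ with $\nb\ln\rho_0\in L^\infty$, and $u_0\in C_c^\infty$, for which the solution of \eqref{ER} satisfies $\rho>0$, $(\rho^{1/2},u)\in C([0,T);H^s)$ for all $s$, and
\begin{equation}\label{conv}
\nrm{L^{\theta}\rho(t,L\,\cdot)-P}_{C^1}+\nrm{L^{r-1}u(t,L\,\cdot)-V}_{C^1}\le C(T-t)^{c}
\end{equation}
for some $c>0$. In particular, $\rho(t,0)\to\infty$ and $\nrm{u(t)}_{L^\infty}\to\infty$ as $t\to T$.
\end{enumerate}
\end{maintheorem}

Among radial data, the implosion is stable up to finitely many directions. To our knowledge, this is the first smooth implosion driven by a nonlocal repulsive force.

Some restriction on $\alpha$ is necessary. For $\alpha=1$, each particle of a smooth radial flow conserves $\frac12|u|^2+|c_K|m/(4\pi|x|)$, where $m$ is the enclosed mass, so the velocity stays bounded. We do not determine the optimal range, and our $\alpha_0$ is not explicit. The proof uses the Euler profiles of \cite{BCG}, whose construction is computer-assisted. No further computer assistance is needed.

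With pressure, the same framework treats both signs of $c_K$. See Theorem \ref{thm:press} for the precise statement, and Definition \ref{def:rep} for the notion of a repulsive Euler profile.

\begin{maintheorem}[Implosion with pressure]\label{main2}
Let $c_p>0$, $c_K\in\R$, $1\le\alpha<3$, and $\gamma=1+\frac2N$ with an integer $N\ge2$. Suppose that there is a repulsive Euler profile whose exponent $r$ satisfies
\begin{equation}\label{sub}
(N-2)(r-1)<\min\{1,3-\alpha\}.
\end{equation}
Then part 2 of Theorem \ref{main1} holds with $\theta=N(r-1)$, with $\rho^{1/N}$ in place of $\rho^{1/2}$, and with $(P,V)$ given by a dilate of this profile.
\end{maintheorem}

For $\gamma=2$ the profile is supplied by Section \ref{sec:euler}, and \eqref{sub} holds for all $\alpha\in[1,3)$. Repulsive profiles are also constructed in \cite{SWWZ} for $\gamma=\frac53$, with $r<3-\sqrt3$, and in \cite{BCG} for $\gamma=\frac75$, with $r<(7-\sqrt5)/4$. They give the ranges $1\le\alpha\le2.7$ and $1\le\alpha\le2.4$, respectively. In Theorem \ref{main2} the Riesz force is asymptotically negligible, as viscosity is in \cite{MRRS}. The additional difficulty is that it loses derivatives when $\alpha>2$.

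\subsection{Ideas of the proof}

\noindent\textbf{Estimates uniform in $\alpha$} (Lemmas \ref{lem:top} and \ref{lem:coer}). Put $\delta=(3-\alpha)/2$. At $\delta=0$ the pressureless system is the Euler system with $\gamma=2$. This limit is singular. For $\delta>0$, waves of frequency $\xi$ travel at a speed of order $\sqrt\rho\,|\xi|^{-\delta}$, which tends to zero at high frequency. The sonic point, on which the construction of Euler profiles rests, disappears. We replace it by a coercivity estimate in a high Sobolev norm. Positivity gained by repeated differentiation goes back to Moser \cite{Mo} and is central in \cite{MRRS}. We use the symmetrizing variable of \cite{MUK} and the shift of $\delta$ derivatives between density and velocity from \cite{CJ}. The estimate is uniform in $\delta$ because $(1-\Delta)^{-\delta/2}$ is convolution with a probability density concentrated near the origin.

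\medskip
\noindent\textbf{Construction of the profile} (Theorem \ref{thm:profile}). The linearized operator has a cokernel, so the exponent $r$ must move with $\delta$. The implicit function theorem would require a transversality condition in $r$ which is not available to us. Instead we solve the nonlocal equation for each $r$ up to one scalar obstruction. As $\delta\to0$, this obstruction converges to the shooting function of the Euler ODE. That function changes sign, so the obstruction has a zero.

\medskip
\noindent\textbf{Finite-time singularity formation} (Theorems \ref{thm:stab} and \ref{thm:press}). We cut off the profile and remove the unstable directions by Brouwer's theorem, as in \cite{MRRS,BCG}. With pressure, the loss of derivatives is absorbed by a version of the corrected energy of \cite{CJ}.

\subsection{Organization of the paper}

Section \ref{sec:lin} contains the linear theory. Section \ref{sec:euler} collects what we need about Euler profiles with $\gamma=2$. The nonlocal profile is constructed in Section \ref{sec:profile}, and the finite energy solutions in Section \ref{sec:sing}.

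\section{Linear analysis}\label{sec:lin}

\subsection{Self-similar variables and function spaces}

Write $\beta=3-\alpha$. In the pressureless case, set $\nu=\frac12$, $\delta=\frac\beta2$, $\kappa=0$ and $q=2(|c_K|\rho)^{1/2}$. In the case with pressure, set $\nu=\frac1N$, $\delta=0$ and $q=N\sqrt{c_p\gamma}\,\rho^{1/N}$, and let $\kappa$ be the appropriate positive multiple of $c_K$. In both cases \eqref{ER} reads
\begin{equation}\label{qu}
\rd_tq+u\cdot\nb q+\nu q\nb\cdot u=0,\qquad
\rd_tu+u\cdot\nb u+\nu\Lambda^{-2\delta}(q\nb q)=\kappa\nb\Lambda^{-\beta}(q^N).
\end{equation}
For $r>1$ let $L=(1-rt)^{1/r}=e^{-\tau}$, $y=x/L$, $q=L^{1-r-\delta}S(\tau,y)$ and $u=L^{1-r}U(\tau,y)$. Then $Y=(S,U)$ solves
\begin{equation}\label{ss}
\rd_\tau Y+F_\delta(Y)=G,\qquad F_\delta(Y)=AY+B(Y,Y),
\end{equation}
where, for $Z=(b,v)$,
\begin{align*}
AZ&=\big((r-1+\delta)b+y\cdot\nb b,\ (r-1)v+y\cdot\nb v\big),\\
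B(Y,Z)&=\big(U\cdot\nb b+\nu S\nb\cdot v,\ U\cdot\nb v+\nu\Lambda^{-2\delta}(S\nb b)\big),\\
G&=\big(0,\ \kappa(\tau)\nb\Lambda^{-\beta}(S^N)\big),\qquad \kappa(\tau)=\kappa e^{-(\beta-(N-2)(r-1))\tau}.
\end{align*}
All scalars and vector fields below are radial, and $0\le\delta\le\frac14$. We set
\[
\Gamma(Y)=\inf_{R\ge0}\big(1+U'-\nu|S'|\big).
\]

\begin{definition}\label{def:rep}
A \textit{repulsive Euler profile} with exponent $r_0>1$ is a smooth solution $\bY=(\overline S,\overline U)$ of $F_0(\bY)=0$, with $r=r_0$, such that $\overline S>0$, $\Gamma(\bY)>0$, and $|\nb^j\bY|\le C_j\br y^{1-r_0-j}$ for all $j\ge0$.
\end{definition}

Fix such a profile, and fix $s_0$ with $\max\{1,\frac52-r_0\}<s_0<\frac32$. For $s\ge2$, let $E^s$ be the radial part of $\dot H^{s_0}\cap\dot H^s$, with norm $\nrm\cdot_s$, and let $E^\infty=\bigcap_sE^s$. Then $\bY\in E^\infty$. The space $E^s$ is an algebra in which $C_c^\infty$ is dense, and $\nrm{\br\xi^j\hat h}_{L^1}\le C\nrm h_{j+2}$.

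Multiplication by an element of $L^\infty\cap\dot H^{3/2}$ is bounded on $\dot H^{s_0-1}$; see \cite[Chapter 2]{BCD}. Hence the products in $B(Y,Z)$ lie in $\dot H^{s_0-1}\cap\dot H^s$. Since also $||\xi|^{-2\delta}-1|\le C\delta(|\xi|^{-1}+|\xi|)$, we obtain
\begin{equation}\label{Bbound}
\nrm{B(Y,Z)}_s\le C_s\nrm Y_s\nrm Z_{s+1},\qquad
\nrm{(B-B|_{\delta=0})(Y,Z)}_s\le C_s\delta\nrm Y_{s+1}\nrm Z_{s+2}.
\end{equation}

Let $J=(1-\Delta)^{-\delta/2}$. For integers $k\ge4$ we define
\[
|Z|_k^2=\nrm{J\Delta^kb}_{L^2}^2+\nrm{\Delta^kv}_{L^2}^2,\qquad
\nrm Z_{X^k}^2=|Z|_k^2+M\nrm Z_{\dot H^{s_0}}^2 ,
\]
with inner products $(\cdot,\cdot)_k$ and $\br{\cdot,\cdot}_{X^k}$. The constant $M$ is chosen in Lemma \ref{lem:coer}. Uniformly in $\delta$, we have $E^{2k}\subset X^k\subset E^{2k-1/4}$. Thus, for every $\eta>0$,
\begin{equation}\label{interp}
\nrm Z_{2k-1}\le\eta|Z|_k+C_{\eta,k}\nrm Z_{\dot H^{s_0}}.
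\end{equation}
The operator $A$ generates a group of dilations on $X^k$, and Plancherel's theorem gives
\begin{equation}\label{Aform}
\br{AZ,Z}_{\dot H^{s_0}}\ge(s_0+r-\tfrac52)\nrm Z_{\dot H^{s_0}}^2,\qquad (AZ,Z)_k\ge(2k-2)|Z|_k^2 .
\end{equation}
The same computation shows that $A+A^*$ is bounded. So these quadratic forms make sense for all $Z\in X^k$, and energy identities hold for mild solutions with values in $E^\infty$.

We use two elementary multiplier bounds. For $m=(1-\Delta)^{-s/2}$ with $0\le s\le2$, the mean value theorem and Peetre's inequality give $|m(\xi)-m(\xi')|\le C\br{\xi-\xi'}^4\br{\xi'}^{-s-1}$. By Young's inequality,
\begin{equation}\label{comm}
\nrm{[m,h]g}_{L^2}\le C\nrm{\br\xi^4\hat h}_{L^1}\nrm g_{H^{-s-1}},\qquad
\nrm{m(hg)}_{L^2}\le C\nrm{\br\xi^4\hat h}_{L^1}\nrm{mg}_{L^2}.
\end{equation}
If $h$ is a component of $Y$ or of $\nb Y$, then $\nrm{\br\xi^4\hat h}_{L^1}\le C\nrm Y_7$. The same holds for $h=U'$, because $U'=\nb\cdot U-2\int_0^1t^2(\nb\cdot U)(ty)\,dt$.

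\subsection{Coercivity}

\begin{lemma}\label{lem:top}
Let $Y,Z\in E^\infty$, $k\ge4$, and $\mathcal R=\nrm Y_7\nrm Z_{2k-1}+\nrm Y_{2k-1}\nrm Z_7$. Then
\begin{align}
(AZ+B(Y,Z),Z)_k&\ge\Big(2k\big(\Gamma(Y)-C\sqrt\delta\nrm Y_7\big)-C(1+\nrm Y_7)\Big)|Z|_k^2\notag\\
&\qquad-\big(C\nrm Z_7|Y|_k+C_k\mathcal R\big)|Z|_k,\label{top1}\\
|B(Z,Y)|_k&\le C\nrm Y_7|Z|_k+C_k\nrm Y_{2k+1}\nrm Z_{2k-1}.\label{top2}
\end{align}
The constant $C$ is independent of $k$ and $\delta$, and $C_k$ is independent of $\delta$.
\end{lemma}

\begin{proof}
Put $f=\Delta^kb$, $\phi=Jf$ and $z=\Delta^kv$. We write $\simeq$ for equality up to a term whose $L^2$ norm is at most $C_k\mathcal R$.

\step{(i) expansion}
The symbol of $\Delta^k(\Lambda^{-2\delta}-J^2)$ is $O(|\xi|^{s_0}+|\xi|^{2k-2})$. Hence $\Delta^k\Lambda^{-2\delta}(S\nb b)\simeq J^2\Delta^k(S\nb b)$.

Let $h$ and $g$ be components of $Y$ and $Z$. In Leibniz' formula for $\Delta^k(h\rd g)$, the terms with at least two derivatives on both $h$ and $g$ are $\simeq0$ by the Gagliardo--Nirenberg inequality. Therefore
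\[
\Delta^k(h\rd g)\simeq h\rd\Delta^kg+2k\nb h\cdot\nb\rd\Delta^{k-1}g+(\Delta^kh)\rd g .
\]
We simplify the middle term by radial symmetry. We have
\[
\rd_iU_j=U'\delta_{ij}+(U/R-U')(\delta_{ij}-y_iy_j/R^2),\qquad |U/R-U'|+|S'|\le CR\nrm Y_7 .
\]
Moreover, $|\Delta g-\rd_R^2g|\le C|\nb g|/R$ for radial scalars and vector fields, and $\nb(\nb\cdot g)=\Delta g$ for radial vector fields. It follows that
\begin{align*}
\Delta^k(U\cdot\nb b)&\simeq U\cdot\nb f+2kU'f+\Delta^kU\cdot\nb b,&
\Delta^k(S\nb\cdot v)&\simeq S\nb\cdot z+2k\nb S\cdot z+(\Delta^kS)\nb\cdot v,\\
\Delta^k(U\cdot\nb v)&\simeq U\cdot\nb z+2kU'z+\Delta^kU\cdot\nb v,&
\Delta^k(S\nb b)&\simeq S\nb f+2kf\nb S+(\Delta^kS)\nb b .
\end{align*}

\step{(ii) estimates}
By \eqref{comm}, the last terms in these four formulas contribute at most $C\nrm Z_7|Y|_k|Z|_k$ to $(B(Y,Z),Z)_k$. After integration by parts, the first terms contribute
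\[
-\frac12\int(\nb\cdot U)(\phi^2+|z|^2)\,dy+\br{[J,U]\cdot\nb f,\phi}+\nu\br{[J^2,S]\nb f-(J^2f)\nb S,z},
\]
where the brackets denote the $L^2$ product. This is $O(\nrm Y_7|Z|_k^2)$ by \eqref{comm}. The middle terms contribute
\[
2k\int U'(\phi^2+|z|^2)\,dy+4k\nu\br{\nb S\cdot z,J\phi}+2k\br{[J,U']f,\phi}+2k\nu\br{[J^2,\nb S]f,z}.
\]
Here the two commutators are $\simeq0$, since $\nrm f_{H^{-1}}\le C_k\nrm Z_{2k-1}$.

The operator $J$ is convolution with the Bessel kernel, an even probability measure with second moment $3\delta$. So $|J\phi|^2\le J(\phi^2)$ and $J|S'|\le|S'|+C\sqrt\delta\nrm Y_7$. Consequently
\[
2|\br{\nb S\cdot z,J\phi}|\le\int|S'|(|z|^2+|J\phi|^2)\,dy\le\int|S'|(|z|^2+\phi^2)\,dy+C\sqrt\delta\nrm Y_7\nrm\phi_{L^2}^2 .
\]
Adding \eqref{Aform} proves \eqref{top1}.

For \eqref{top2}, expand in the same way. The terms in which all $2k$ derivatives fall on $Z$ are bounded by $C\nrm Y_7|Z|_k$, by \eqref{comm}. All others are bounded by $C_k\nrm Y_{2k+1}\nrm Z_{2k-1}$.
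\end{proof}

Together with \eqref{Bbound}, estimate \eqref{top2} gives
\begin{equation}\label{BX}
\nrm{B(Z,Y)}_{X^k}\le C_k\nrm Z_{X^k}\nrm Y_{X^{k+1}} .
\end{equation}
We now consider the operators
\[
\cL Z=\cL[Y_1,Y_2]Z=AZ+B(Y_1,Z)+B(Z,Y_2).
\]
Call $(\delta,r,Y_1,Y_2)$ \textit{admissible} if $Y_i\in E^\infty$ and $\delta+|r-r_0|+\nrm{Y_i-\bY}_7<\eta_0$ for $i=1,2$. By Lemma \ref{lem:top}, we can fix $\eta_0,c_0>0$ and $k_0\ge\max\{4,2/c_0\}$ with the following property. For all admissible data, we have $\Gamma(Y_1)>0$ and $s_0+r-\frac52\ge c_0$, and for all $k\ge k_0$,
\begin{equation}\label{top3}
(\cL Z,Z)_k\ge c_0k|Z|_k^2-\Big(C\nrm Z_7|Y_1|_k+C_k\nrm{Y_1}_{2k-1}\nrm Z_7+C_k(1+\nrm{Y_2}_{2k+1})\nrm Z_{2k-1}\Big)|Z|_k .
\end{equation}

\begin{lemma}\label{lem:coer}
Let $(\delta,r,Y_1,Y_2)$ be admissible and $k\ge k_0$. There are $M,\omega,C>0$ and a ball $\mathcal B$ such that
\begin{equation}\label{coer}
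\br{\cL Z,Z}_{X^k}\ge\omega\nrm Z_{X^k}^2-C\nrm Z_{L^2(\mathcal B)}^2,\qquad Z\in E^\infty .
\end{equation}
The same constants work for all admissible data whose coefficients are sufficiently close to $(Y_1,Y_2)$ in $X^k\times E^{2k+1}$, uniformly in $\delta$ and $r$. Furthermore:
\begin{enumerate}
\item $-\cL$ generates a strongly continuous semigroup on $X^k$. The operator $\cL:D(\cL)\to X^k$ is Fredholm of index zero, and
\begin{equation}\label{ell}
\nrm Z_{X^k}\le C\big(\nrm{\cL Z}_{X^k}+\nrm Z_{L^2(\mathcal B)}\big),\qquad Z\in D(\cL),
\end{equation}
with the same uniformity.
\item There is a finite rank projection $\Pi$, commuting with the semigroup, such that the spectrum of $-\cL$ on its range lies in $\{\operatorname{Re}\lambda\ge0\}$, and $e^{-\tau\cL}(1-\Pi)$ decays exponentially in norm.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{top3} and \eqref{interp}, we have $(\cL Z,Z)_k\ge|Z|_k^2-C_1\nrm Z_{\dot H^{s_0}}^2$. Take $M=2C_1/c_0$.

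Given $\eta>0$, write each $Y_i$ as an element of $C_c^\infty$ plus a term of size at most $\eta$ in $E^3$. The products with the compactly supported parts involve $Z$ only on a ball. So \eqref{Bbound} and interpolation on a larger ball $\mathcal B$ give
\[
\nrm{B(Y_1,Z)+B(Z,Y_2)}_{\dot H^{s_0}}\le C\eta\nrm Z_4+C_\eta\nrm Z_{L^2(\mathcal B)} .
\]
For small $\eta$, this and \eqref{Aform} imply \eqref{coer}. The same compactly supported parts serve for all nearby coefficients, which gives the uniformity.

To construct the semigroup, replace $\cL-A$ by $P_n(\cL-A)P_n$, where $P_n$ is the Fourier projection on $\{|\xi|\le n\}$. This operator is bounded. Its quadratic form is bounded below on each $X^k$, uniformly in $n$, by \eqref{coer}. For data in $E^\infty$, the approximate solutions are therefore bounded in every $X^k$, and the difference of two of them tends to zero by the same estimate. The limit satisfies the energy inequality given by \eqref{coer}. By density we obtain a semigroup on $X^k$, and \eqref{coer} extends to $D(\cL)$.

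Let $K$ be the compact operator with $\br{KZ,\tilde Z}_{X^k}=C\br{Z,\tilde Z}_{L^2(\mathcal B)}$. Then $\nrm{e^{-\tau(\cL+K)}}\le e^{-\omega\tau}$. Hence $\cL+K$ is invertible, which proves part 1. By Duhamel's formula, $e^{-\tau\cL}-e^{-\tau(\cL+K)}$ is compact. So the semigroup is quasi-compact, and part 2 follows from \cite[Section V.3]{EN}.
\end{proof}

The same approximation solves the nonlinear equation \eqref{ss} with $G=0$. Indeed, \eqref{top1} with $Z=Y$ and \eqref{Bbound} give
\[
\frac d{d\tau}\nrm Y_{X^k}^2\le C_k(1+\nrm Y_7)\nrm Y_{X^k}^2 ,
\]
and differences are estimated by \eqref{top1} and \eqref{BX}. Thus data in $E^\infty$ generate a unique solution in $E^\infty$. It depends continuously on the data and continues as long as $\nrm Y_7$ is bounded.

\section{Self-similar profiles for the Euler system}\label{sec:euler}

In this section $\delta=0$, $\nu=\frac12$ and $\e=r-1$. Write $U=-Rw$ and $S=2R\sigma$, and set
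\[
a_\pm=U'\pm S',\qquad D_\pm=1-w\pm\sigma,\qquad \lambda_\pm=RD_\pm=R+U\pm\tfrac12S .
\]
Then $\lambda_\pm'=1+\frac14(3a_\pm+a_\mp)$, and $F_0(Y)=0$ is equivalent to
\begin{equation}\label{ode}
D_\pm a_\pm=n_\pm:=\e w\pm2\sigma(w-\e).
\end{equation}
This is an autonomous system for $(w,\sigma)$ in the variable $\ln R$. In particular,
\begin{equation}\label{wode}
D_+D_-\,Rw'=\sigma^2(3w-2\e)-w(1-w)(r-w).
\end{equation}
Let $P_s$ be the solution of $D_-=n_-=0$ with the smaller value of $w$. The following is the case $\gamma=2$ of the shooting argument that proves \cite[Theorem 1.1]{BCG}; see Sections 2--4 and 6 of that paper.

\begin{proposition}[\cite{BCG}]\label{prop:BCG}
For $1<r<5/(2+\sqrt3)$, the point $P_s$ is a node of the vector field $D_-\cdot(Rw',R\sigma')$. The ratio $\mu(r)$ of its eigenvalues increases from $1$ to $\infty$. Define $r_n$ by $\mu(r_n)=n$. For $r\in(r_3,r_4)$ the following hold.
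\begin{enumerate}
\item An analytic solution $Y_r^+$ passes through $P_s$ at $R=1$, along the slow eigendirection and transversally to $\{D_-=0\}$. It exists for all $R>1$, satisfies $D_\pm>0$ there, and $(w,\sigma)\to(0,0)$ as $R\to\infty$.
\item The solution $Y_r^-$ which is smooth at $y=0$, with $S(0)>0$, is unique up to the dilations $Y\mapsto\ell Y(\cdot/\ell)$. It stays in $\{D_-<0\}$ until it reaches $P_s$.
\item Near $P_s$, compare the trajectory of $Y_r^-$ with the branch $R<1$ of $Y_r^+$. The signed gap between them, measured along a transversal, takes both signs as $r$ varies in $(r_3,r_4)$.
\end{enumerate}
\end{proposition}

The gap is real analytic in $r$. Indeed, the node is non-resonant, so Poincar\'e's linearization is analytic in $r$. Also, $Y_r^-$ is the unstable manifold of a saddle in the coordinates $(w,1/\sigma)$. Hence the gap has an isolated zero $r_0$ at which it changes sign.

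At $r=r_0$ the two solutions form a smooth profile $\bY$. It has $\overline S>0$, since the line $\sigma=0$ is invariant. The point $(0,0)$ is a sink with linearization $-r\,\mathrm{Id}$. Therefore $|\rd_R^jY_r^+|\le C_jR^{1-r-j}$ for $R\ge1$, uniformly for $r$ near $r_0$.

Repulsivity of Euler profiles is studied in \cite{MRRS,BCG,CGSS}. We give a direct proof for the profile just selected.

\begin{lemma}\label{lem:rep}
We have $r_0<\frac{53}{45}$, and $\bY$ is a repulsive Euler profile.
\end{lemma}

\begin{proof}
For $\e=\frac8{45}$ we have $P_s=(\frac15,\frac45)$. There the Jacobian of $D_-\cdot(Rw',R\sigma')$ has trace $\frac{26}{15}$ and determinant $\frac{1891}{4050}<\frac4{25}(\frac{26}{15})^2$. So $\mu>4$ at this value, and our profile has $0<\e<\frac8{45}$.

Since $\lambda_\pm'\to1$ at infinity, it remains to show that $\lambda_\pm'>0$ everywhere. Differentiating \eqref{ode} gives
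\begin{equation}\label{aode}
RD_\pm a_\pm'=\mp H-(\e+\lambda_\pm')a_\pm,\qquad H=a_+(\sigma-\tfrac w2)+a_-(\sigma+\tfrac w2)+2\sigma w .
\end{equation}

\step{(i) the region $R\le1$}
At the origin, $w=-a_\pm=2\e/3$. For $R<1$ we have $\sigma>1-w$. Then \eqref{wode} shows that $w'>0$ when $w=0$, and $w'<0$ when $w=\frac15$. Hence $0<w<\frac15$, $\sigma>\frac45$, and $a_+\ge-2\e>-1$.

Suppose that $a_-$ first reaches $-1$ at some $R<1$. There
\[
RD_-a_-'=\e+\tfrac14-\sigma(1-2w)-\tfrac w2+a_+(\sigma+\tfrac14-\tfrac w2).
\]
If $a_+\le0$, the right side is at most $\frac8{45}+\frac14-\frac{12}{25}<0$. If $a_+>0$, its last term is at most $a_+D_+=n_+$. So the right side is at most
\[
\tfrac14-\sigma(1-4w)-\tfrac w2+\e(1+w-2\sigma)\le\tfrac14-(1-w)(1-4w)-\tfrac w2\le-\tfrac1{100}.
\]
In both cases $a_-'>0$, because $D_-<0$. This is a contradiction. Thus $a_-\ge-1$, and $\lambda_\pm'>0$ on $[0,1]$.

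\step{(ii) the region $R>1$}
Here $\sigma>0$ and $\sigma+w<1$, so $D_+>2\sigma$. We have $2\sigma-w<2$ at $R=1$. Where $2\sigma-w=2$, we have $R(2\sigma-w)'=2(\sigma w-\e)/D_+-2<0$. Hence $2\sigma-w<2$ throughout.

In particular, if $w\le0$, then $\sigma<1$ and $2\sigma|w|\le1$. The identities
\[
n_++D_+=1-(1-\e)w+(1-2\e)\sigma+2\sigma w,\qquad n_-+D_-=1-\sigma-(1-\e)w+2\sigma(\e-w)
\]
then show that $a_+>-1$ everywhere, and that $a_->-1$ where $w\le0$. If $a_-\ge-1$, both $\lambda_\pm'$ are positive. Otherwise $\lambda_+'>\lambda_-'$. So it suffices to prove $\lambda_-'>0$.

Suppose not, and consider the last zero of $\lambda_-'$. There $\lambda_-''\ge0$ and $3a_-=-4-a_+$, so $a_-<-1$. It follows that $w>0$, $n_-<0$ and $n_+=2\e w-n_->0$. Therefore $a_+>0$, $a_-<-\frac43$ and $\lambda_+'>0$. With $\Sigma=\sigma+w$, we obtain
\[
1-\Sigma=n_-/a_-<\tfrac32\sigma w\le\tfrac38\Sigma^2,\qquad\text{so}\qquad \tfrac34<\Sigma<1 .
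\]
Using $3a_-=-4-a_+$, we compute
\[
I:=2H+\e(4+a_+)=a_+\big(\tfrac43(\sigma-w)+\e\big)+4\e-\Phi,\qquad \Phi=\tfrac83\sigma+\tfrac43w-4\sigma w .
\]
Minimizing over $w$ at fixed $\Sigma$ gives
\[
\Phi\ge\tfrac89-(1-\Sigma)^2>4\e,\qquad
\Phi-\tfrac43w(\sigma-w)\ge\tfrac83\Sigma-\tfrac1{15}(1+4\Sigma)^2\ge\tfrac{14}{15}>5\e .
\]
If $\frac43(\sigma-w)+\e\le0$, the first inequality gives $I<0$. Otherwise $w<2\sigma$, since $\Sigma>\frac34$. Then $a_+<2\sigma w/D_+<w$, and the second inequality gives $I<0$. In particular $H<0$. Since $0<D_-/D_+<1$, \eqref{aode} yields
\[
4RD_-\lambda_-''=\Big(3-\frac{D_-}{D_+}\Big)H+\e(4+a_+)-\frac{D_-}{D_+}(\e+\lambda_+')a_+\le I<0 .
\]
This contradicts $\lambda_-''\ge0$.
\end{proof}

The next lemma expresses the shooting argument in a form that survives a nonlocal perturbation.

\begin{lemma}\label{lem:family}
For $r$ near $r_0$ there are $\bY_r,g_r\in E^\infty$ and $e(r)\in\R$, all continuous in $r$, such that
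\[
\bY_{r_0}=\bY,\qquad F_0(\bY_r)=e(r)g_r .
\]
The function $e$ vanishes only at $r_0$ and changes sign there. Moreover, let $Z=(b,v)$ be radial and $C^4$, with $b(0)=0$. If $\cL[\bY,\bY]Z=\vartheta g_{r_0}$ for some $\vartheta\in\R$, with $r=r_0$, then $Z=0$ and $\vartheta=0$.
\end{lemma}

\begin{proof}
Let $\Xi=R\bY'-\bY$. It generates dilations and solves the linearized equation. It does not vanish for $R>0$, since $\Xi/R$ is the velocity of the trajectory. Fix $R_1<R_2<1$ close to $1$, and a vector $\Theta^0$ not parallel to $\Xi(R_1)$. By transversality we can dilate $Y_r^-$ so that
\[
Y_r^-(R_1)-Y_r^+(R_1)=e(r)\Theta^0 .
\]
This $e$ measures the gap in Proposition \ref{prop:BCG}, so it has the stated properties.

As $F_0$ is quadratic, the difference $Y_r^--Y_r^+$ solves the equation linearized at the mean of the two solutions. On $[R_1,R_2]$ it therefore equals $e(r)\Theta_r$, where $\Theta_r$ solves that regular linear ODE with $\Theta_r(R_1)=\Theta^0$. Let $\chi$ be a smooth cutoff, equal to $1$ near $[0,R_1]$ and to $0$ near $[R_2,\infty)$. Put $\bY_r=\chi Y_r^-+(1-\chi)Y_r^+$. Then $F_0(\bY_r)=e(r)g_r$, where
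\[
g_r=\big[\cL[Y_r^+,Y_r^+],\chi\big]\Theta_r+e(r)\big(B(\chi\Theta_r,\chi\Theta_r)-\chi B(\Theta_r,\Theta_r)\big)
\]
is supported in $(R_1,R_2)$. Continuity in $E^\infty$ follows from local smooth dependence on $r$ and the uniform bounds at infinity.

Now let $Z$ be as in the statement. Near $R=0$, solving the linearized equation for the derivatives gives $b'=O(|Z|)$ and $(R^2v)'=O(R^2|Z|)$. Hence $|Z(R)|\le C\int_0^R|Z|$, so $Z$ vanishes near $0$ and therefore on $[0,R_1]$. On $[R_1,R_2]$ we have $g_{r_0}=\cL[\bY,\bY]((\chi-1)\Theta_{r_0})$. Thus $Z=\vartheta(\chi-1)\Theta_{r_0}$ there, and $Z(R_2)=-\vartheta\Theta_{r_0}(R_2)$.

Near $P_s$, use Poincar\'e's linearizing coordinates $(x_1,x_2)$. In these coordinates the ODE is
\[
Rx_1'=x_1/D(x),\qquad Rx_2'=\mu x_2/D(x),
\]
with $D$ analytic. The profile is $\{x_2=0\}$, and along it $x_1$ has a simple zero at $R=1$. On each side of $R=1$, the second component of a solution of the variational equation is a multiple of $|x_1|^\mu$. Since $3<\mu<4$ and $Z\in C^4$, both multiples vanish. So $Z$ is tangent to the trajectory, and hence is a constant multiple of $\Xi$ on each of $[R_2,1)$ and $(1,\infty)$.

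The solutions $\Theta_{r_0}$ and $\Xi$ are linearly independent at $R_1$, hence also at $R_2$. Therefore $\vartheta=0$, and $Z=0$ on $[0,1]$. By continuity at $R=1$, also $Z=0$ for $R>1$.
\end{proof}

\section{Self-similar profiles for the pressureless Euler--Riesz system}\label{sec:profile}

\begin{theorem}\label{thm:profile}
Let $\nu=\frac12$. For every sufficiently small $\delta>0$ there are $r=r(\delta)$ and $Y_*=(S_*,U_*)\in E^\infty$ with $F_\delta(Y_*)=0$. As $\delta\to0$, we have $r\to r_0$ and $\nrm{Y_*-\bY}_7\to0$. Moreover $S_*>0$, all derivatives of $\ln S_*$ of positive order are bounded, and $R^{r-1+\delta}S_*$ has a positive limit at infinity.
\end{theorem}

\begin{proof}
Let $k_1=k_0+1$. For $W\in E^\infty$, write $\cL_W=\cL[\bY_r+W,\bY_r]$.

\step{(i) a uniform inverse}
We claim that there are $\eta,C_2>0$ with the following property. If $\delta+|r-r_0|+\nrm W_{X^{k_1}}\le\eta$, and $k\in\{k_0,k_1\}$, then
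\begin{equation}\label{inv}
\nrm Z_{X^k}+|\vartheta|\le C_2\nrm{\cL_WZ-\vartheta g_r}_{X^k}
\end{equation}
for all $\vartheta\in\R$ and all $Z=(b,v)\in D(\cL_W)$ with $b(0)=0$.

Otherwise there are sequences along which $\delta+|r-r_0|+\nrm W_{X^{k_1}}\to0$, the left side of \eqref{inv} equals $1$, and the norm on the right tends to $0$. The functions $Z$ are bounded in $E^7$. So along a subsequence they converge in $C^4_{\rm loc}$, and $\vartheta$ converges too. By \eqref{ell}, the limiting pair $(Z,\vartheta)$ is nonzero. By the second bound in \eqref{Bbound}, it solves the local equation $\cL[\bY,\bY]Z=\vartheta g_{r_0}$, with $b(0)=0$. This contradicts Lemma \ref{lem:family}.

For every $k\ge k_0$, consider the map $(Z,\vartheta)\mapsto\cL_WZ-\vartheta g_r$ into $X^k$, restricted to $b(0)=0$. It is Fredholm of index zero by Lemma \ref{lem:coer}, and it is injective by \eqref{inv}. Hence it is bijective. In particular, right-hand sides in $E^\infty$ give solutions in $E^\infty$.

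\step{(ii) solution up to one obstruction}
Let $|r-r_0|\le\eta/2$ and $h_r=F_0(\bY_r)-F_\delta(\bY_r)$. By \eqref{Bbound}, $\nrm{h_r}_s\le C_s\delta$. Starting from $Z_0=0$, define $(Z_{n+1},\vartheta_{n+1})$ by
\[
\cL_{Z_n}Z_{n+1}-\vartheta_{n+1}g_r=h_r,\qquad b_{n+1}(0)=0 .
\]
For small $\delta$, \eqref{inv} gives $\nrm{Z_n}_{X^{k_1}}+|\vartheta_n|\le C\delta$ by induction. The differences satisfy
\[
\cL_{Z_n}(Z_{n+1}-Z_n)-(\vartheta_{n+1}-\vartheta_n)g_r=-B(Z_n-Z_{n-1},Z_n).
\]
By \eqref{BX}, the right side is at most $C\delta\nrm{Z_n-Z_{n-1}}_{X^{k_0}}$ in $X^{k_0}$. So $(Z_n,\vartheta_n)$ converges in $X^{k_0}\times\R$ to a limit $(Z(r),\vartheta(r))$.

The limit is smooth, for the same value of $\delta$. Indeed, \eqref{top3} and $\nrm{Z_n}_7\le1$ give
\[
c_0k|Z_{n+1}|_k\le C|Z_n|_k+C_k\big(1+\nrm{Z_n}_{2k-1}+\nrm{Z_{n+1}}_{2k-1}\big),
\]
with $C$ independent of $k$. For all large $k$, \eqref{interp} turns this into $|Z_{n+1}|_k\le\frac12|Z_n|_k+C_k'$. So the iterates are bounded in every $X^k$, and $Z(r)\in E^\infty$.

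Since $F_\delta(\bY_r+Z)=F_\delta(\bY_r)+\cL_ZZ$, we have obtained
\begin{equation}\label{obs}
F_\delta(\bY_r+Z(r))=\big(e(r)+\vartheta(r)\big)g_r,\qquad \nrm{Z(r)}_{X^{k_1}}+|\vartheta(r)|\le C\delta .
\end{equation}

\step{(iii) choice of the exponent}
Subtract the equations for two exponents $r$ and $\tilde r$, and apply \eqref{inv} with $k=k_0$. The term $B(Z(r)-Z(\tilde r),Z(\tilde r))$ is absorbed as in (ii). All other terms on the right tend to zero in $X^{k_0}$ as $\tilde r\to r$. Hence $\vartheta$ is continuous.

The function $e$ has opposite signs at $r_0\pm\eta/2$, and $|\vartheta|\le C\delta$. For small $\delta$, the function $e+\vartheta$ therefore has a zero $r(\delta)$. Since $e$ vanishes only at $r_0$, we have $r(\delta)\to r_0$. By \eqref{obs}, $Y_*=\bY_r+Z(r)$ solves $F_\delta(Y_*)=0$.

\step{(iv) positivity and decay}
Since $\Gamma(Y_*)>0$, we have $R+U_*>0$ for $R>0$. The first component of the equation is
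\[
(R+U_*)S_*'=-\big(r-1+\delta+\tfrac12\nb\cdot U_*\big)S_* ,
\]
and $S_*(0)>0$. So $S_*>0$, and the derivatives of $\ln S_*$ are bounded. Finally, $U_*$ is bounded, and $|\nb\cdot U_*|\le CR^{-1/2}$ because $\nb\cdot U_*$ is a radial element of $\dot H^1$. Hence $(\ln S_*)'=-(r-1+\delta)/R+O(R^{-3/2})$ at infinity, which gives the last assertion.
\end{proof}

Part 1 of Theorem \ref{main1} follows with $P=S_*^2/(4|c_K|)$ and $V=U_*$. Note that $\nb\cdot V(0)=-\theta\neq0$.

\section{Finite-time singularity formation}\label{sec:sing}

Throughout this section, $k=k_0+1$.

\subsection{Pressureless case}

\begin{theorem}\label{thm:stab}
Let $\delta>0$ be small, and let $Y_*$ be given by Theorem \ref{thm:profile}. There are a finite dimensional space $\mathcal V\subset C_c^\infty$ and constants $\epsilon_0,\omega_1,C>0$ with the following property. If $Y_0\in E^\infty$ and $\nrm{Y_0-Y_*}_{X^k}\le\epsilon\le\epsilon_0$, then there is $\Psi\in\mathcal V$, with $\nrm\Psi_{X^k}\le C\epsilon$, such that the solution of \eqref{ss} with data $Y_0+\Psi$ exists for all $\tau\ge0$ and
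\begin{equation}\label{decay}
\nrm{Y(\tau)-Y_*}_{X^k}\le C\epsilon e^{-\omega_1\tau}.
\end{equation}
\end{theorem}

\begin{proof}
The difference $Z=Y-Y_*$ solves
\begin{equation}\label{Zeq}
\rd_\tau Z+\cL Z=-B(Z,Z),\qquad \cL=\cL[Y_*,Y_*].
\end{equation}
Let $\Pi$ be the projection of Lemma \ref{lem:coer} on $X^{k-1}$, and let $\omega$ be the constant in \eqref{coer} on $X^k$. Choose $\omega_1\in(0,\omega)$ such that $\nrm{e^{-\tau\cL}(1-\Pi)}\le Ce^{-2\omega_1\tau}$ on $X^{k-1}$. Give the range of $\Pi$ a Euclidean norm for which $-\cL\zeta\cdot\zeta\ge-\frac12\omega_1|\zeta|^2$.

By density, there is a linear map $\mathcal I$ from the range of $\Pi$ to $C_c^\infty$ with $\Pi\mathcal I=\mathrm{Id}$. Let $\mathcal V$ be its image. For $|\zeta|\le\epsilon$ we take $\Psi=\mathcal I(\zeta-\Pi(Y_0-Y_*))$. Then $\Pi Z(0)=\zeta$ and $\nrm{Z(0)}_{X^k}\le C\epsilon$. Let $\tau_*(\zeta)$ be the maximal time up to which
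\begin{equation}\label{boot}
\nrm Z_{X^k}\le\epsilon^{2/3}e^{-\omega_1\tau},\qquad |\Pi Z|\le\epsilon e^{-\omega_1\tau}.
\end{equation}

\step{(i) a priori estimates}
Before $\tau_*$, \eqref{BX} gives $\nrm{B(Z,Z)}_{X^{k-1}}\le C\epsilon^{4/3}e^{-2\omega_1\tau}$. Duhamel's formula for $(1-\Pi)Z$ and the second bound in \eqref{boot} then yield $\nrm Z_{X^{k-1}}\le C\epsilon e^{-\omega_1\tau}$.

Next, write \eqref{Zeq} as $\rd_\tau Z+\cL[Y_*+Z,Y_*]Z=0$. The uniform estimate \eqref{coer} gives
\begin{equation}\label{energy}
\frac12\frac d{d\tau}\nrm Z_{X^k}^2+\omega\nrm Z_{X^k}^2\le C\nrm Z_{L^2(\mathcal B)}^2\le C\epsilon^2e^{-2\omega_1\tau}.
\end{equation}
So \eqref{decay} holds up to $\tau_*$. For small $\epsilon$, this strictly improves the first bound in \eqref{boot}.

\step{(ii) choice of $\zeta$}
If $\tau_*$ is finite, then $|\Pi Z|=\epsilon e^{-\omega_1\tau}$ at $\tau_*$. At that time,
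\[
\frac d{d\tau}\big(e^{2\omega_1\tau}|\Pi Z|^2\big)\ge\omega_1\epsilon^2-C\epsilon^{7/3}>0 .
\]
Suppose that $\tau_*(\zeta)$ is finite for every $\zeta$. By this transversality, $\tau_*$ is continuous, and it vanishes when $|\zeta|=\epsilon$. Then $\zeta\mapsto e^{\omega_1\tau_*}\Pi Z(\tau_*)$ is a continuous retraction of a ball onto its boundary, which is impossible. So $\tau_*(\zeta)=\infty$ for some $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, part 2]
Let $\chi\in C_c^\infty$ be radial and equal to $1$ near the origin. For $\ell\ge1$, put
\begin{equation}\label{data}
Y_0=\big(e^{1-\br{y/\ell}}S_*,\ \chi(y/\ell)U_*\big).
\end{equation}
The two cutoffs are uniformly bounded multipliers on $E^{2k}$, and $C_c^\infty$ is dense in that space. Hence $Y_0\to Y_*$ in $X^k$ as $\ell\to\infty$.

The elements of $\mathcal V$ are supported in a fixed ball. On that ball, the first component of $Y_0$ is bounded below uniformly in $\ell$. So, for $\epsilon$ small and $\ell$ large, the first component of $Y_0+\Psi$ is a positive Schwartz function with bounded logarithmic derivatives. The second component is compactly supported.

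Apply Theorem \ref{thm:stab} and return to the variables $(t,x)$, with $T=1/r$. On compact subintervals of $[0,T)$, the velocity and all its derivatives are bounded. Integrating \eqref{qu} along characteristics shows that $q>0$, that $\nb\ln q$ stays bounded, and that $q\in L^2$. Then the force is in $L^2$, and so is $u$. Thus $(q,u)\in C([0,T);H^s)$ for all $s$. Finally, \eqref{conv} follows from \eqref{decay}.
\end{proof}

\subsection{Isentropic pressure case}

Now $\delta=0$, $\nu=1/N$, and $Y_*=\bY$ is a repulsive Euler profile satisfying \eqref{sub}. The argument in step (iv) of Theorem \ref{thm:profile} shows that the derivatives of $\ln\overline S$ are bounded.

\begin{theorem}\label{thm:press}
Let $\epsilon$ be small, and let $Y_0$ be given by \eqref{data} with $\nrm{Y_0-Y_*}_{X^k}\le\epsilon$. If $|\kappa|$ is sufficiently small, depending on $\epsilon$ and $\ell$, then the conclusion of Theorem \ref{thm:stab} holds for \eqref{ss}.
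\end{theorem}

\begin{proof}
We repeat the proof of Theorem \ref{thm:stab}, with $G$ added to the right side of \eqref{Zeq}. Put
\[
\omega_2=\min\{1,\beta\}-(N-2)(r-1)>0,
\]
and take $\omega_1\le\omega_2/2$. Let $m_0$ be an upper bound for the initial mass $\int S^N\,dy$ over all $|\zeta|\le\epsilon$. We require $|\kappa|(1+m_0)\le\epsilon^2$. Under \eqref{boot}, $Y$ is bounded in $E^{2k}$.

\step{(i) lower order estimates}
If $\beta\le1$, the algebra property bounds $\nb\Lambda^{-\beta}(S^N)$ in $X^{k-1}$. If $1<\beta\le2$, we control the low frequencies by conservation of mass, which gives $\nrm{S^N}_{L^1}\le m_0e^{(3-N(r-1))\tau}$. We interpolate:
\[
\nrm{S^N}_{\dot H^{s_0+1-\beta}}\le C\nrm{S^N}_{L^1}^{p}\nrm{S^N}_{\dot H^{s_0}}^{1-p},\qquad p=\frac{\beta-1}{s_0+3/2}.
\]
Since $3-N(r-1)<s_0+\frac32$, this is at most $C(1+m_0)e^{(\beta-1)\tau}$. In both cases,
\begin{equation}\label{Gbound}
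\nrm G_{X^{k-1}}\le C|\kappa|(1+m_0)e^{-\omega_2\tau}\le C\epsilon^2e^{-2\omega_1\tau}.
\end{equation}
Hence the Duhamel estimate and the transversality of the exit are unchanged.

\step{(ii) the corrected energy}
Put $f=\Delta^kb$, $z=\Delta^kv$, $m=(1-\Delta)^{-\beta/2}$ and $h=S^{N-2}$. By Leibniz' formula,
\[
\Delta^k\nb\Lambda^{-\beta}(S^N)=Nm(S^{N-1}\nb f)+O_{L^2}(1).
\]
Using \eqref{comm} and integrating by parts, we find
\begin{equation}\label{bad}
(G,Z)_k=-N\kappa(\tau)\br{h\,mf,S\nb\cdot z}+O(|\kappa(\tau)|).
\end{equation}
Let $\mathcal D=\rd_\tau+(y+U)\cdot\nb$. The first equation of \eqref{ss} shows that $\mathcal Dh$ is bounded and that $\mathcal Df=-\nu S\nb\cdot z+O_{L^2}(1)$. The commutator $[m,\mathcal D]$ is bounded on $L^2$, and $[m,h]$ is bounded from $H^{-1}$ to $L^2$. Therefore $Q=\br{h\,mf,f}$ satisfies $Q=O(1)$ and
\[
\frac{dQ}{d\tau}=-2\nu\br{h\,mf,S\nb\cdot z}+O(1).
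\]
Since $N\nu=1$, the leading term of \eqref{bad} cancels in the derivative of
\[
\mathcal E=\nrm Z_{X^k}^2-N^2\kappa(\tau)Q .
\]
The contribution of $G$ to the $\dot H^{s_0}$ part of the energy is covered by \eqref{Gbound}. Thus \eqref{energy} holds with $\mathcal E$ in place of $\nrm Z_{X^k}^2$. These two quantities differ by $O(\epsilon^2e^{-2\omega_1\tau})$, so \eqref{decay} follows as before.

\step{(iii) existence and continuation}
For $N\ge3$, local existence for our data is \cite[Theorem 4.1]{CJ}. For $N=2$ we have $h=1$, so the corrected energy commutes with $P_n$, and the approximation of Section \ref{sec:lin} applies. The $L^2$ norm of $(q,u)$ and the $L^\infty$ norm of $\nb\ln q$ are propagated along characteristics.

At higher orders, the remainders in (ii) are at most quadratic in the highest norm, by the usual product estimates. So smoothness persists under \eqref{boot}. The same computation for the difference of two solutions gives continuous dependence on $\zeta$. The choice of $\zeta$ is then made as in Theorem \ref{thm:stab}.
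\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{thm:press} gives the required solution of \eqref{qu} for all sufficiently small $\kappa$ of either sign. If $(q,u)$ solves \eqref{qu} with $\delta=0$, then $(q,u)(\lambda t,\lambda x)$ solves it with $\kappa$ replaced by $\lambda^\beta\kappa$. This change of variables only alters $T$ and dilates the profile. Every value of $c_K$ is reached in this way.
\end{proof}

\section{Conclusion}

A repulsive Riesz force alone can focus a smooth fluid of positive density and finite energy until its density and velocity are unbounded. We proved this in three dimensions for $\alpha$ close to $3$, with an exactly self-similar nonlocal profile. With pressure, implosion occurs for both signs of the force, and for every $\alpha\in[1,3)$ when $\gamma=2$.

The pressureless result does not cover all $\alpha\in(1,3)$. Radial implosion is impossible at $\alpha=1$, and it remains to determine how far the profiles of Theorem \ref{thm:profile} continue as $\alpha$ decreases. Their stability under non-radial perturbations is also left open.

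\end{document}
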